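# Law of Large Numbers for a Driven Tagged Particle in Asymmetric Exclusion Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tagged particle with arbitrary finite-range jump rates moves in a finite-range asymmetric exclusion process on $\mathbb Z$ whose particles can overtake it. We prove that its velocity converges almost surely from a Bernoulli measure of any density outside a countable set. The limit takes at most one value on each side of the characteristic speed, and it is deterministic in explicit regimes. We also show that for any prescribed drift, however negative, there is a tagged particle with that drift whose speed is deterministic and arbitrarily close to the speed of the other particles.

## 1 Introduction

Red particles move on $\mathbb Z$ as an asymmetric exclusion process (AEP) with jump rates $p(\cdot)$. One more particle, the tagged particle, obeys the exclusion rule but has its own rates $q(\cdot)$. We ask whether its displacement $D_t$ has an asymptotic velocity, and what the sign of this velocity is.

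If $q=p$, the Bernoulli measures are invariant and ergodic for the environment seen from the tagged particle, and a law of large numbers follows [Sa]. For other $q$ the invariant measures are generally unknown. When $p$ is symmetric, Landim, Olla and Volchan [LOV] treated nearest-neighbor jumps, and Loulakis [Lo] treated weak forces in dimension $d\ge3$. When $p$ is asymmetric, a single defect can create a macroscopic jam, as in the solvable model of [DE]. Bahadoran [Ba] proved a hydrodynamic limit for a fixed defect. His proof uses attractiveness, which is lost when the defect moves.

The closest work is that of Wang [Wa]. For a class of rates $p$ of range two, he constructed a slow nearest-neighbor tagged particle with negative drift, and an ergodic invariant measure under which its speed is positive (Theorem 2.3 of the arXiv version). That measure is obtained by compactness and is not identified. From explicit initial measures he proved one-sided bounds on $D_t/t$ for special $q$.

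Laws of large numbers are also known for random walks that are driven by a conservative particle system but do not act on it; see [HKT, ABHS, CP]. In our problem the particle changes its environment, which is therefore not in equilibrium.

In this article we prove that $D_t/t$ converges from Bernoulli initial measures, with no condition on $q$ other than finite range (Theorem 2.1). We then show that Wang's reversal of sign occurs for every $p$ in our class and against every drift (Theorem 2.2), and that it does not require a slow particle (Theorem 2.3). The form of Theorem 2.1, and the use of a positive density of record times in its proof, follow the work of Sznitman and Zerner [SZ, Ze] on random walks in i.i.d. environments.

## 2 Notation and Results

The environment $\xi_t\in\{0,1\}^{\mathbb Z\setminus\{0\}}$ seen from the tagged particle has generator
$$Lg(\xi)=\sum_{x,y\ne0}p(y-x)\xi(x)(1-\xi(y))[g(\xi^{x,y})-g(\xi)]+\sum_zq(z)(1-\xi(z))[g(\theta_z\xi)-g(\xi)].$$
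Here $\xi^{x,y}$ is $\xi$ with two sites exchanged, and $\theta_z\xi$ is the environment after the tagged particle jumps by $z$. We write $\mathbb P^\xi$ or $\mathbb P^\nu$ for the law of the process, and $\mu_\rho$ for Bernoulli measures. Let $N_t$ be the net number of red particles that have passed from the left of the tagged particle to its right by time $t$.

The rates $p,q$ have range at most $R$, and we always assume:

- **A1** (Drift) $w:=\sum_zzp(z)>0$.
- **A2** (Overtaking) $p(z)>0$ for some $z\ge2$.
- **A3** (Irreducibility) $1$ is a finite sum of elements of the support of $p$.

The flux is $f(\rho)=w\rho(1-\rho)$, and the characteristic speed is $c(\rho)=w(1-2\rho)$.

**Theorem 2.1** (Law of Large Numbers). *For every $q$ there is an at most countable set $\mathcal E$ with the following property. For each $\rho\in(0,1)\setminus\mathcal E$ there are constants $v_-\le c(\rho)\le v_+$ such that*
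$$\lim_{t\to\infty}\frac{D_t}t\ \text{ exists and belongs to }\{v_-,c(\rho),v_+\},\qquad\mathbb P^{\mu_\rho}\text{-a.s.}$$

The limit is thus deterministic as soon as we know on which side of $c(\rho)$ it lies.

**Corollary 2.1** (Deterministic Speed). *Let $\bar q=\sum_z|z|q(z)$ and $\bar p=\sum_{z\ge2}(z-1)p(z)$. Then $D_t/t$ converges $\mathbb P^{\mu_\rho}$-a.s. to a constant*

*a. for all $\rho$ with $|c(\rho)|>\bar q$, except at most two;*

*b. for all $\rho$ with $f(\rho)>\bar p+2\bar q$.*

*In particular, if $\bar p<w/4$ and $\bar q$ is small, this holds at all densities except at most two.*

**Theorem 2.2** (Reversal of an Arbitrary Drift). *Fix $m\in\mathbb R$, and fix rates $q(z)$, $|z|\ge2$, with*
$$q(z)-q(-z)=p(z)-p(-z)\quad\text{for all }z\ge2.\tag{2.1}$$
*Let $q(1)$ be large, and choose $q(-1)$ so that $\sum_zzq(z)=m$. There is a constant $C$ such that, for every $\varepsilon>0$, all sufficiently large $q(1)$, and every $\rho\in[\varepsilon,1)$, the ratio $D_t/t$ converges $\mathbb P^{\mu_\rho}$-a.s. to a constant $v(\rho)$, and*
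$$|v(\rho)-w(1-\rho)|\le\frac C{\rho\sqrt{q(1)}}.$$

**Theorem 2.3** (Reversal at Every Jump Rate). *Suppose $p(z)=p(-z)$ for $z\ge2$. There is $c_0=c_0(p)>0$ such that, for all $\rho\in(0,1)$ and all nearest-neighbor $q$ with*
$$0<q(-1)-q(1)\le\alpha:=c_0f(\rho)^2\min\{q(1),1\},$$
*we have $\liminf_{t\to\infty} D_t/t\ge\alpha$, $\mathbb P^{\mu_\rho}$-a.s.*

**Remark 1.** The rates $p$ in Wang's Theorem 2.3 satisfy the hypothesis of Theorem 2.3 above, and for them (2.1) allows a nearest-neighbor $q$. His conclusion follows from either of our last two theorems by taking an ergodic component of a Cesàro limit of the laws of $\xi_t$.

**Remark 2.** We expect a deterministic limit for all $q$ and $\rho$, but we do not prove this. The set $\mathcal E$ consists of the densities at which a jam begins or ceases to be possible (Section 4).

Section 3 compares the height function with macroscopic barriers and shows that discrepancies follow characteristics. Section 4 shows that a stationary regime which outruns its own wake can be entered, and never left, with positive probability. Section 5 shows that the environment ahead of the particle remains Bernoulli. Section 6 combines these facts to prove Theorem 2.1, and Section 7 estimates the speed.

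## 3 Heights, Barriers and Discrepancies

From now on we rescale time so that $w=1$. Let $X_t$ be the position of the tagged particle and $\eta_t\in\{0,1\}^{\mathbb Z}$ the red configuration. We use the graphical construction, with a red clock of rate $p(y-x)$ for each pair $(x,y)$ and separate clocks for the tagged particle. The *usual AEP* has no tagged particle.

Reflecting space and exchanging particles with holes preserves the usual AEP. It turns the tagged particle into one that jumps to occupied sites, still leaving $\eta$ unchanged and still suppressing all exchanges at its own site. Sections 3–5, the proof of Theorem 2.1 and the appendix apply equally to this model, so their statements have mirror images.

Define the height by $h(0,0)=0$ and $h(x-1,t)-h(x,t)=\eta_t(x)$, with $h(x,t)-h(x,0)$ the net number of red jumps from $(-\infty,x]$ to $(x,\infty)$. Interpolate linearly in $x$. Then $N_t=h(X_t,t)-h(X_0,0)$. Put
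$$\pi_r(x,t)=tf(r)-rx,\qquad u_r=\pi_r-h,\qquad G=\max_{0\le r\le1}\pi_r.$$
"With high probability" (w.h.p.) means with probability $1-O(1/T)$, uniformly in the initial state. We use two standard facts.

**(P)** *Finite propagation.* There is $\Lambda\ge2$ such that, for all $A,\varepsilon>0$, the following holds outside an event of exponentially small probability in $T$. During each $[s,t]\subset[0,T]$, the tagged particle and every chain of clock rings starting in $[-AT,AT]$ move by at most $\Lambda(t-s)+\varepsilon T$. The same bound holds for the change of $h(x,\cdot)$ when $|x|\le AT$.

**(H)** *Hydrodynamics.* For the usual AEP, uniformly in $\eta_0$,
$$\frac1\ell\Big(h(0,\ell)-\min_{|y|\le\ell}[h(y,0)+G(-y,\ell)]\Big)\to0\quad\text{in probability as }\ell\to\infty.$$

Indeed, from any sequence of initial configurations with a limiting density profile, the empirical density converges to the entropy solution of $\partial_t\rho+\partial_xf(\rho)=0$. See [BGRS1, BGRS2, BGRS3], and [Re] for product initial measures. This gives (H) by the Hopf–Lax formula, (P), and the compactness of Lipschitz initial heights.

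**Lemma 3.1.** *Let $r\in[0,1]$ and $A,\varepsilon>0$. W.h.p., for all $|y|\le AT$ and $s\le t\le T$,*
$$u_r(y+c(r)t,t)\ge u_r(y+c(r)s,s)-\varepsilon T.$$

*Proof.* Fix a small $\alpha$ and then a large $\ell$. For an integer $y$, call the step $[k\ell,(k+1)\ell]$ *near* if $|y+c(r)k\ell-X_{k\ell}|\le3\Lambda\ell$.

Note that $G=\pi_r$ on the line $x=c(r)t$. By (H) and (P), in a step that is not near, the negative part of the increment of $u_r$ along the line from $y$ has conditional mean at most $\alpha\ell$. It also has exponential moments. Hence w.h.p. these negative parts sum to at most $2\alpha T$, for all integers $|y|\le(A+1)T$.

Each step is near for at most $7\Lambda\ell$ values of $y$. Among any $\alpha T$ consecutive values, one therefore has a bounded number of near steps. By (P) these steps, and incomplete steps, contribute $o(T)$. Finally, $u_r$ is $1$-Lipschitz in $x$. ∎

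A *barrier* $\Phi$ is a real-valued infimum of affine functions $a+\tau t-sx$ with $0\le s\le1$ and $\tau\le f(s)$. Given $\Phi$, write $u=\Phi-h$ and $U_t=u(X_t,t)$.

**Lemma 3.2.** *For every $\varepsilon>0$ there are $\ell\in\mathbb N$ and $K,\theta,C>0$ with the following property. If $u(x,0)\le\varepsilon T-|x|/T$ for all $x$, then outside an event of probability $Ce^{-T/C}$:*

*a. $u(x,t)\le\max\{0,\sup_{s\le t}U_s\}+4\varepsilon T$ for all $x$ and $t\le T$.*

*b. If $u>10\varepsilon T$ somewhere in $\mathbb R\times[0,T]$, there are at least $\theta T$ peaks. A* peak *is a time $t\in\ell\mathbb N\cap[0,T]$ such that*
$$\sup_xu(x,t)\le U_t+K,\qquad U_t-U_{t-k\ell}\ge2\varepsilon k\ell\quad(0\le k\ell\le t).$$

*Part a holds for the usual AEP with $U$ omitted. It holds for $x\ge X_t$ if the hypothesis is assumed only for $x\ge X_0$.*

*Proof.* Let $\lambda=M/\ell$ with $M\geq 1$, and let $Z_t=\sum_{x\in\mathbb Z}e^{\lambda u(x,t)}$. Every barrier satisfies $\Phi(x,t+\ell)\le\Phi(y,t)+G(x-y,\ell)$, so
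$$u(x,t+\ell)\le\max_{|y-x|\le\ell}u(y,t)+e_x,\qquad e_x=\min_{|y-x|\le\ell}[h(y,t)+G(x-y,\ell)]-h(x,t+\ell).$$
The error $e_x$ is at most $\ell$ plus the number of rings across $x$. For fixed $M$ and large $\ell$, (H) and (P) therefore give $\mathbb E[e^{\lambda e_x}\mid\mathcal F_t]\le2$ whenever $|x-X_t|>3\Lambda\ell$. Since $u$ is $1$-Lipschitz,
$$\max_{|y-x|\le\ell}e^{\lambda u(y,t)}\le3\lambda\sum_{|y-x|\le2\ell}e^{\lambda u(y,t)}.$$
These $x$ contribute at most $30MZ_t$ to $\mathbb E[Z_{t+\ell}\mid\mathcal F_t]$, and the other $x$ contribute at most $C_1e^{\lambda U_t}$. Choose $M$ with $60M\le e^{\varepsilon M}$, and then choose $\ell$. We get
$$\mathbb E[Z_{t+\ell}\mid\mathcal F_t]\le\tfrac12e^{\lambda\varepsilon\ell}Z_t+C_1e^{\lambda U_t}.$$
The same inequality holds if $Z_t$ is summed over $x\ge X_t$ only, because the displacement in one step has Poisson tails.

Put $W_0=Z_0$ and $W_{n+1}=e^{\lambda\varepsilon\ell}W_n+C_1e^{\lambda U_{n\ell}}$. This sequence is predictable, so $V_n=Z_{n\ell}/W_n$ satisfies
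$$\mathbb E[V_{n+1}\mid\mathcal F_{n\ell}]\le V_n/2+1.\tag{3.1}$$
Thus $\mathbb EV_n\le2$. The supremum of $Z$ over the $n$th step has conditional mean at most $CZ_{n\ell}$. Hence, outside an exponentially unlikely event, this supremum is at most $e^{\lambda\varepsilon T}W_n$ for every $n\le T/\ell$. Since $Z_0\le CTe^{\lambda\varepsilon T}$, part a follows, even with $s$ restricted to $\ell\mathbb N$.

In the situation of b, the sequence $U_{n\ell}-2\varepsilon n\ell$ therefore rises from at most $\varepsilon T$ to more than $4\varepsilon T$. Its increments are dominated by i.i.d. variables with exponential moments. For small $\theta$, it thus has at least $2\theta T$ record values above $2\varepsilon T$, again up to exponentially small probability. At these records $W_n\le Ce^{\lambda U_{n\ell}}$.

It remains to bound $V_n$ at half of these records. By (3.1), one step multiplies $V_n+B$ in conditional mean by at most $1+1/B$, and by at most $3/4$ if $V_n\ge B+4$. The number $n^*$ of indices $n\le T/\ell$ with $V_n\ge B+4$ therefore satisfies
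$$\mathbb E(4/3)^{n^*}\le C(1+1/B)^{T/\ell}.$$
For large $B$, the event $n^*>\theta T$ is exponentially unlikely. ∎

Apply Lemma 3.1, and Lemma 3.2a with $\Phi=\min\{\pi_{\rho-\alpha},\pi_{\rho+\alpha}\}$ and $\alpha$ small. For the usual AEP started from $\mu_\rho$ we get
$$|u_\rho|\le\varepsilon T\ \text{ on }[-AT,AT]\times[0,T],\quad\text{w.h.p.}\tag{3.2}$$

**Lemma 3.3.** *For $r\in[0,1]$ and $\alpha>0$ there is $\varepsilon>0$ with the following property. Let $\eta,\eta'$ be two processes, with or without tagged particles, that use the same red clocks. Then w.h.p. the following implication holds. Suppose that the strip*
$$\{|x-c(r)t|\le\alpha T,\ 0\le t\le T\}$$
*contains no tagged particle, that $u_r$ oscillates on it by at most $\varepsilon T$ for both processes, and that $\eta_0=\eta_0'$ on its base. Then $\eta=\eta'$ on the strip of half the width.*

*Proof.* See Appendix A. ∎

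## 4 Steady Configurations and Jams

Call a configuration $\zeta$ *steady*, with speed $v$ and current $j$, if the event
$$\Omega_\zeta=\{D_t/t\to v,\ N_t/t\to j\}$$
has $\mathbb P^\zeta$-probability one. Put $I(\zeta)=\{s\in(0,1):f(s)-sv>j\}$. If this set is not empty, write
$$f(s)-sv-j=(s-a)(b-s),\qquad a<b.$$
Then $v=1-a-b$, $j=ab$ and $c(a)-v=b-a$. Also put
$$S_x^\pm(\xi)=\sum_{y=1}^x\xi(\pm y),\qquad d^+=\limsup_{x\to\infty}S_x^+/x,\qquad d^-=\liminf_{x\to\infty}S_x^-/x.$$

A *jam* is a steady $\zeta$ with $d^+(\zeta)\le s\le d^-(\zeta)$ for some $s\in I(\zeta)$. Let $\mathcal J$ be the union of the intervals $I(\zeta)$ over all jams. This set is open. We define $\mathcal E$ as the countable set of endpoints of its components.

### 4.1 Existence

**Lemma 4.1.** *Fix $\ell$. Along a sequence $T\to\infty$, take arbitrary initial laws and condition on events of probability at least $1/T$. Choose $t$ uniformly in $\ell\mathbb N\cap[0,T]$. Along a subsequence,*
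$$(\xi_{t+k\ell},\,D_{t+k\ell}-D_t,\,N_{t+k\ell}-N_t)_k$$
*converges in law to a stationary version $(\xi_{k\ell},D_{k\ell},N_{k\ell})_{k\in\mathbb Z}$ of the process sampled at times in $\ell\mathbb Z$. Almost surely $\xi_0$ is steady, and $(D_{k\ell},N_{k\ell})/k\ell$ tends to its $(v,j)$ also as $k\to-\infty$.*

*Proof.* Let $\omega_n$ consist of $\xi_{n\ell}$ and the last increments of $D$ and $N$. This is a Feller chain, with kernel $\Pi$ say. The increments have uniform exponential moments, which gives tightness, and every limit is stationary.

For bounded continuous $g_1,g_2$, the terms
$$g_1(\omega_{n-k},\dots,\omega_n)\,[g_2(\omega_{n+1})-\Pi g_2(\omega_n)]$$
are bounded martingale differences. By Azuma's inequality their average tends to zero even after the conditioning. So the limit is a Markov chain with kernel $\Pi$.

Birkhoff's theorem gives the same limits in both time directions. An invariant random variable of a stationary Markov chain is a.s. a function of the present state, so $\xi_0$ is steady. ∎

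**Lemma 4.2.** *Let $\mathcal K\subset\{(s,\tau):0<s<1,\ \tau\le f(s)\}$ be compact. Along a sequence $T\to\infty$, take initial laws, barriers $\Phi$ and intervals $B$. Assume that on $B\times[0,T]$ the function $(-\partial_x\Phi,\partial_t\Phi)$ takes values in $\mathcal K$ and is $O(1/T)$-Lipschitz. Suppose that, with probability at least $1/T$, there are $\theta T$ peaks and $X_t$ stays at distance at least $T$ from $B^c$ for $t\le T$. Then some jam satisfies $j+sv<\tau$ for some $(s,\tau)\in\mathcal K$.*

*Proof.* Apply Lemma 4.1 to this event. The chosen time $t$ is a peak with probability bounded below, and $\Phi$ is affine up to $o(1)$ in bounded neighborhoods of $(X_t,t)$. By the portmanteau theorem and compactness of $\mathcal K$, with positive probability in the limit there is $(s,\tau)\in\mathcal K$ such that, for all $k,x\ge1$,
$$\tau k\ell+sD_{-k\ell}+N_{-k\ell}\ge2\varepsilon k\ell,\qquad S_x^+(\xi_0)\le sx+K,\qquad S_x^-(\xi_0)\ge sx-K-1.$$
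The first inequality gives $j+sv<\tau\le f(s)$. The other two then show that $\xi_0$ is a jam. ∎

### 4.2 Stability

**Lemma 4.3.** *Let $\zeta$ be steady, and let $r_+\in I(\zeta)$ satisfy $r_+>d^+(\zeta)$. Then $a\ge0$. For all large $M$, we have $\mathbb P^{\zeta'}(\Omega_\zeta)\ge1/2$ whenever $\zeta'=\zeta$ on $(-\infty,M]$ and $S_x^+(\zeta')\le r_+x$ for $x\ge M$.*

*If also $r_-\in I(\zeta)$ and $r_-<d^-(\zeta)$, then $b\le1$. In this case it suffices that $\zeta'=\zeta$ on $[-M,M]$, and that $S_x^+(\zeta')\le r_+x$ and $S_x^-(\zeta')\ge r_-x$ for $x\ge M$.*

*Proof.* Fix $r\in I(\zeta)$ with $r>r_+$. Both configurations satisfy $S_x^+\le r_+x+K$, with $K$ independent of $M$. So, for large $T$, the one-sided form of Lemma 3.2a applies to every barrier below $\pi_r$. Note that $\pi_r(vt,t)>jt$.

*Step 1: $a\ge0$.* Suppose $a<0$. Then $j<0$, and $\min\{jt,\pi_r\}$ is a barrier. Start from $\zeta$. Lemma 3.2a gives $h\ge jt-o(t)$ in a thin cone to the right of $x=vt$, and monotonicity in $x$ gives $h\le jt+o(t)$ there.

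The cone thus contains $o(t)$ particles at time $t$. Yet for small $\beta$, the height at its center falls by $|j|\beta t+o(t)$ during $[t,(1+\beta)t]$. This contradicts (P).

*Step 2: a flat cone.* Run both processes with the same clocks. Let $\sigma$ be the first time a discrepancy comes within distance $R$ of the tagged particle. Until then $D$ and $N$ are the same in both. Choose $0<\alpha<(b-a)/3$ such that $\pi_a\le\pi_r$ on the cone $vt\le x\le(v+3\alpha)t$.

For any $\varepsilon>0$, with probability tending to one as $t_0\to\infty$, the process from $\zeta$ satisfies
$$|D_t-vt|+|N_t-jt|\le\varepsilon\max\{t,t_0\}\quad\text{for all }t.$$
We work on this event. We have $\pi_a(vt,t)=jt$, and a line of speed $c(a)$ followed backward from a point of the cone meets $x=vt$ at a nonnegative time. Apply Lemma 3.1, and Lemma 3.2a with the barrier $\min\{\pi_a,\pi_r\}$. For $T\ge t_0$, w.h.p. both processes satisfy $|u_a|\le C\varepsilon T$ in the cone up to time $\min\{T,\sigma\}$.

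*Step 3: no discrepancy returns.* Let $t_k=(1+\beta)^kt_0$, with $\beta$ small in terms of $\alpha$ and $\Lambda$. Suppose that $\sigma>t_k$ and that the processes agree to the left of $(v+2\alpha)t_k$ at time $t_k$. By (P), w.h.p. $\sigma>t_{k+1}$.

Consider the strip of speed $c(a)$ and half-width $\alpha\beta t_k$ over $[t_k,t_{k+1}]$ whose base has right endpoint $(v+2\alpha)t_k$. It lies in the cone and avoids the tagged particle. Its axis ends to the right of $(v+2\alpha)t_{k+1}$. If $\varepsilon$ is small, Lemma 3.3 gives the supposition at time $t_{k+1}$, with failure probability $O(1/t_k)$.

These probabilities sum to $O(1/t_0)$. The supposition holds at $t_0$ with probability tending to one as $M\to\infty$. Hence $\sigma=\infty$ with probability close to one. For the two-sided statement, run the mirror argument on the left at the same time. ∎

In particular $I(\zeta)=(a,b)$ for every jam.

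### 4.3 Entering a Steady Regime

For each $x\ne0$ and all large $y$, there are $p$-paths from $x$ to $y$ and from $-y$ to $x$ that avoid $0$. To see this, take $z\ge2$ in the support of $p$. If $x\in z\mathbb Z$, first make a step that is not a multiple of $z$. Then go far to the right by steps $z$, and finish using A3. The second path is obtained by reflection and reversal.

If such a path begins at a particle and ends at a hole, allowed jumps along it can exchange its endpoints and restore all other sites. So any particle can be sent to a distant hole on the right, and any hole can be filled by a distant particle from the left.

Suppose that allowed red jumps inside $[-n,n]$ turn $\xi$ into $\xi'$. Then
$$\mathbb P^{\xi'}(\Omega_\zeta)\ge1/2\quad\Longrightarrow\quad\mathbb P^\xi(\Omega_\zeta)\ge\gamma(n)>0.\tag{4.1}$$
Indeed, during a short initial time, with probability $3/4$ neither a tagged clock nor a clock touching $[-n,n]$ rings. Replace this event by the event that these clocks perform exactly the required jumps.

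Let $\mathcal G(s_-,s_+,K)$ be the set of $\xi$ with $S_x^+\le s_+x+K$ and $S_x^-\ge s_-x-K$ for all $x$.

**Lemma 4.4.** *If $\zeta$ is a jam and $s_\pm\in I(\zeta)$, then $\mathbb P^\xi(\Omega_\zeta)$ is bounded away from zero on $\mathcal G(s_-,s_+,K)$.*

*Proof.* Choose $r_\pm\in I(\zeta)$ with $r_+>\max\{s_+,d^+(\zeta)\}$ and $r_-<\min\{s_-,d^-(\zeta)\}$. Take $M$ large as in Lemma 4.3, and then $n$ much larger.

Rearrange $\xi$ so that it equals $\zeta$ on $[-M,M]$, is empty on $(M,n]$, and is full on $[-n,-M)$. Do this by sending surplus particles beyond $n$ and fetching missing ones from beyond $-n$. Since $0<s_\pm<1$, only a window of bounded size is needed.

For $x>n$, this raises $S_x^+$ and lowers $S_x^-$ by at most $3M$. For large $n$ the result satisfies the hypotheses of Lemma 4.3, and (4.1) applies. ∎

Fix $\rho\in(0,1)$. A *free law* with parameter $\varepsilon>0$ is a probability measure $\nu$ with two properties:

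- it is carried by steady configurations with $d^+(\zeta)\le\rho+\varepsilon$ and $\rho+3\varepsilon\in I(\zeta)$;
- the law of the left half $\zeta^-=\zeta|_{(-\infty,-1]}$ is absolutely continuous with respect to $\mu_\rho$.

**Lemma 4.5.** *All free laws are carried by configurations of one common speed $v^*$. If a free law with parameter $\varepsilon$ exists, then for every $K$ and $\mu_\rho$-a.e. left half $\omega$,*
$$\gamma_K(\omega):=\inf\{\mathbb P^\xi(D_t/t\to v^*):\xi^-=\omega,\ S_x^+(\xi)\le(\rho+2\varepsilon)x+K\text{ for all }x\}>0.$$

*Proof.* The sets defined below by quantifying over configurations are analytic or coanalytic, hence universally measurable.

Let $\nu$ be a free law. We claim that for a.e. $\omega$ there is a $\zeta$, in any prescribed set of full $\nu$-measure, for which the infimum is positive with $\Omega_\zeta$ in place of $\{D_t/t\to v^*\}$.

Let $r_+=\rho+3\varepsilon$. Choose $M$ and a compact subset of the prescribed set, of positive $\nu$-measure, on which $S_M^+\le r_+M$ and the conclusion of Lemma 4.3 holds with this $M$. The left halves of its elements form a compact set $A$ with $\mu_\rho(A)>0$. Given $\alpha>0$, choose a pattern on some interval $[-M',-1]$ conditionally on which $A$ has probability greater than $1-\alpha$.

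Sample $\omega$ from $\mu_\rho$, and mark each particle in $[-2n,-n)$ independently with probability $n^{-2/3}$. Delete the marked particles and impose the pattern. The result has relative entropy $O(n^{-1/3})$ with respect to $\mu_\rho$ conditioned on the pattern. So for large $n$, with probability at least $1-2\alpha$, the result lies in $A$ and more than $M+M'$ particles were marked.

On this event, choose $\zeta$ in the compact set with the resulting left half, and let $\xi$ be as in the infimum. Use marked particles to fill the sites of $[-M',M]$ that are occupied in $\zeta$. Send the other marked particles, the surplus particles of $[-M',M]$, and all particles of $(M,n']$ beyond $n'$. For $n'$ large in terms of $n$ and $K$, Lemma 4.3 and (4.1) apply uniformly in $\xi$. Since $\alpha$ is arbitrary, the claim follows.

If the speed were not a common constant, conditioning would give two free laws $\nu,\nu'$ whose speeds lie in disjoint sets. Say their parameters satisfy $\varepsilon'\le\varepsilon$. By the claim for $\nu$, from $\nu'$-a.e. configuration the speed would lie in the first set with positive probability. This contradicts steadiness. ∎

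## 5 The Environment Ahead of the Tagged Particle

Fix $\rho\notin\mathcal E$ and $\delta\in(0,1)$. Write $c=c(\rho)$, $Y_t=X_t-ct$ and $\kappa=\delta/200$. Choose $0<\varepsilon\le\delta/16$ with $\rho\pm3\varepsilon\in(0,1)$, subject to the following.

*Case I: $\rho\in\mathcal J$.* Fix a jam $\zeta$ with $\rho\in I(\zeta)$, independently of $\delta$. We require $\rho\pm3\varepsilon\in I(\zeta)$.

*Case II: $\rho\notin\mathcal J$.* Since $\rho\notin\mathcal E$, we can require that every component of $\mathcal J$ meeting $[\rho,\rho+\varepsilon]$ has length at most $\delta/4$. Then every jam satisfies
$$f(s)-sv-j\le\tfrac\delta4(s-\rho),\qquad\rho\le s\le\rho+\varepsilon.\tag{5.1}$$

A *marked state* is a triple $(\eta,X,z)$ with an integer marker $z<X$. It is *$(e,K)$-light* if
$$\sum_{y=z+1}^{z+x}\eta(y)\le(\rho+e)x+K\quad\text{for all }x\ge1.$$
Let $\mathcal R$ be the kernel that resamples $\eta$ on $(-\infty,z]$ from $\mu_\rho$. A measure is *$(e,K)$-fresh* if it is $\mathcal R$-invariant and carried by $(e,K)$-light states.

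A *step of length $T$* runs the process for time $T$ and then moves the marker. In coordinates where the step begins at time $0$ with $z=0$, the new marker is $z'=\lfloor y+cT\rfloor$, where
$$y^*=\min\{-\delta T,\inf_{t\le T}Y_t\},\qquad y=\kappa T\big(\lfloor y^*/\kappa T\rfloor-3\big).\tag{5.2}$$

In Case I, an *alarm* is a visit of $\xi_t$ to $\mathcal G:=\mathcal G(\rho-\varepsilon,\rho+\varepsilon,K_0)$ at some time $t\in[\sqrt T,T]$. The constant $K_0$ is fixed in the next proof. In Case II there are no alarms.

**Lemma 5.1.** *Let $\varepsilon/2\le e\le\varepsilon-1/T$, and make a step of length $T$ from an $(e,\varepsilon^2T)$-fresh law with $z=0$. On an enlarged probability space there is an event $E$ such that:*

*a. on $E$, the new state is $(e+1/T,\varepsilon^2\kappa T)$-light and $y\ge-(\Lambda+3)T$;*

*b. w.h.p., either $E$ or an alarm occurs;*

*c. the law $\nu$ of the new state restricted to $E$ satisfies $\|\nu\mathcal R-\nu\|_{TV}=O(1/T)$.*

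*Proof.* Condition on the part of the initial state to the right of $0$.

*Step 1: a barrier.* Let $e'=e+1/T$. Let $\psi$ vanish on $(-\infty,-\delta T/4]$, with $\psi'$ increasing linearly to $e'$ on $[-\delta T/4,0]$ and equal to $e'$ afterwards. Then $\psi(x)\ge e'x+\varepsilon^2T$ for $x\ge0$. With $A=\Lambda+4$ and a small $\alpha<\varepsilon/2$, put
$$\Phi(x,t)=\min\big\{\pi_\rho(x,t)-\psi(x-ct+\delta t/2),\ \ \pi_{\rho-2\alpha}(x,t)+2(A+1)\alpha T\big\}.$$
The first function is concave, and it is the smaller one when $x\ge-AT$ and $t\le T$. Its slopes are $s=\rho+\psi'$ and
$$\tau=f(s)+(\psi')^2-\tfrac\delta2\psi'\le f(s)-\tfrac\delta4(s-\rho).\tag{5.3}$$
So $\Phi$ is a barrier.

W.h.p. $|u_\rho(x,0)|\le\alpha(T+|x|)$ for all $x\le0$. Together with lightness, this gives the hypothesis of Lemma 3.2 with the parameter $(2A+3)\alpha$.

In Case I, choose $K_0$ so that $\xi_t\in\mathcal G$ at every peak. Then $\theta T$ peaks force an alarm. In Case II, w.h.p. there are fewer than $\theta T$ peaks, since otherwise Lemma 4.2 and (5.3) would contradict (5.1).

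Thus w.h.p., unless there is an alarm, Lemmas 3.2b and 3.1 give
$$\begin{aligned}u_\rho(x,t)&\le\psi(x-ct+\delta t/2)+C\alpha T&&\text{for }x\ge-AT,\\u_\rho(x,t)&\ge-C\alpha T&&\text{for }-AT\le x-ct\le0,\end{aligned}\tag{5.4}$$
for all $t\le T$, with $C$ independent of $\alpha$.

*Step 2: the event $E$.* Let $\bar\eta$ be a usual AEP in equilibrium $\mu_\rho$, with the same red clocks and with $\bar\eta_0=\eta_0$ on $(-\infty,0]$. For each of the finitely many possible levels $y\ge-(\Lambda+3)T$, let $E_y$ be the event that

- the level in (5.2) equals $y$;
- the new state is $(e',\varepsilon^2\kappa T)$-light;
- $\eta=\bar\eta$ on $\mathcal L=\{(x,t):x-ct\le y+2\kappa T,\ 0\le t\le T\}$.

Put $E=\bigcup_yE_y$, so that a holds. By (P), w.h.p. the level is one of these. For small $\alpha$, lightness follows from (5.4), because $\psi$ vanishes at the new marker and $\psi'\le e'$.

By (5.4) and (3.2), Lemma 3.3 applies for small $\alpha$ to the strip $|x-ct-y-2\kappa T|\le\kappa T/2$. The tagged particle stays to the right of this strip, so no discrepancy enters $\mathcal L$. This proves b.

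*Step 3: time reversal.* Fix $y$, and hence $z'$. The process $(\bar\eta_{T-t})$ is a stationary AEP with rates $p(-\cdot)$. Realize it with its own backward clocks. Resample $\bar\eta_T$ on $(-\infty,z']$ and run the same backward clocks. This gives another stationary trajectory $\bar\eta'$. By (3.2) and Lemma 3.3, after reflection in space, w.h.p.
$$\bar\eta'=\bar\eta\quad\text{on }\mathcal L'=\{(x,t):x-ct\ge y+\kappa T,\ 0\le t\le T\}.\tag{5.5}$$

The forward clocks can be built from the trajectory $\bar\eta$. They consist of its jumps, together with those points of an independent Poisson family at which the corresponding jump is not allowed. Build clocks for $\bar\eta'$ in the same way from the same Poisson family. On (5.5), the two sets of clocks agree for pairs of sites in $\mathcal L'$.

Define $(\eta',X')$ from the new red clocks and the old tagged clocks. Start it from $\bar\eta_0'$ on $(-\infty,0]$ and from the given state to the right of $0$. Then $(\eta',X',\bar\eta')$ has the law of $(\eta,X,\bar\eta)$.

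On $E_y$ and (5.5), the trajectories $\bar\eta'$ and $\eta$ agree on $\mathcal L\cap\mathcal L'$, a strip wider than $R$. Glue $\bar\eta'$ on $\mathcal L$ to $(\eta,X)$ on $\mathcal L'$. The glued trajectory obeys the new clocks, so by uniqueness of the graphical construction it is $(\eta',X')$.

Hence $E_y$ also holds for the primed process, and $\eta_T'$ is $\eta_T$ resampled on $(-\infty,z']$. Summing over $y$ gives $\nu\mathcal R(B)\le\nu(B)+O(1/T)$ for every measurable $B$. The two measures have the same mass, which proves c. ∎

**Iteration.** Start from an $(e,\varepsilon^2T_0)$-fresh law. Make consecutive steps of lengths $T_i$, with $T_{i+1}\ge\kappa T_i$ and $e+\sum_i1/T_i\le\varepsilon$. A step *succeeds* if its event $E$ occurs. After a success, we observe the marker and everything to its right. At the first failure, we observe whether there was an alarm, and from then on we observe the whole state at the end of every step.

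The *modified process* also applies $\mathcal R$ after each success that precedes the first failure. Given the observations, its state is then exactly fresh until the first failure.

Insert the resamplings one at a time, and use Lemma 5.1c and the Markov property. The laws of the observations in the two processes then differ by $O(\sum_i1/T_i)$ in total variation. If there are finitely many steps, the final state may be included in this comparison. By Lemma 5.1b, a first failure without an alarm has probability $O(\sum_i1/T_i)$.

## 6 Proofs of Theorem 2.1 and Corollary 2.1

We keep the notation of Section 5. In Case I, let $v^*$ be the speed of the chosen jam. By Lemma 4.4, any free law with parameter $\varepsilon$ has this speed too. In Case II, let $v^*$ be the common speed of the free laws, or $c$ if there is none. Put $\Omega^*=\{D_t/t\to v^*\}$. This event does not depend on $\delta$.

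**Lemma 6.1.** *For each $\theta_0>0$ there is $\gamma>0$ such that the following holds for all large $T$ and all $e\in[\varepsilon/2,3\varepsilon/4]$. For any $(e,\varepsilon^2T)$-fresh initial law with $z=0$,*
$$\mathbb P\Big(\inf_{t\le T}Y_t\le-3\delta T\Big)\ge\theta_0\quad\Longrightarrow\quad\mathbb P(\Omega^*)\ge\gamma.$$

*Proof.* Otherwise there is a sequence $T\to\infty$ of such laws with $\mathbb P(\Omega^*)\to0$. By Lemma 4.4, the probability of ever visiting $\mathcal G$ in Case I also tends to zero. So alarms can be neglected.

*Step 1: records.* Call an integer $n\le T$ a *record* if
$$Y_n+2\delta n\le-\delta T/2,\qquad Y_t\ge Y_n+2\delta(n-t)\quad\text{for all integers }t\le n.$$
On the event in the hypothesis, $Y_n+2\delta n$ descends from a positive value to $-\delta T+o(T)$ or below. Its increments have uniform exponential moments, so on this event w.h.p. there are at least a constant times $T$ records. By (P), w.h.p. all records satisfy $n\ge\delta T/4\Lambda$. A uniformly chosen $n\le T$ is therefore a record of this size with probability at least some $\theta_1>0$.

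*Step 2: descent to a bounded scale.* Fix an integer $n\ge\delta T/4\Lambda$ and a large integer $K$. Move the marker to $y_0=-\lfloor\delta T/2\rfloor$. The newly observed sites are Bernoulli, and $e\delta/2\ge\varepsilon^2$. So for any fixed $\alpha>0$ the state is w.h.p. $(e,\alpha T)$-light.

Choose integers $n=n_0>\dots>n_k=K$ with $n_i/n_{i+1}\in[4,16]$. Iterate Lemma 5.1 over the time intervals $[n-n_i,n-n_{i+1}]$. The total error is $O(1/K)$. Let $y_i$ be the marker at time $n-n_i$, minus $c(n-n_i)$.

We claim that if $n$ is a record, then up to an event of probability $O(1/K)$,
$$y_i\ge Y_n+\tfrac32\delta n_i\quad\text{for all }i.$$
This holds for $i=0$. If it holds for $i$, then $y_i-\delta n_i\ge Y_n+2\delta n_{i+1}$. The values of $Y$ at integer times of the step obey the same lower bound. Hence (5.2) and (P) give
$$y_{i+1}\ge Y_n+2\delta n_{i+1}-6\kappa n_i\ge Y_n+\tfrac32\delta n_{i+1}.$$

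Also $Y_{n-K}\le Y_n+CK$, up to probability $O(1/K)$. So at time $n-K$ the tagged particle is within $CK$ of the marker, and
$$Y_{n-K-i}-Y_{n-K}\ge2\delta i-CK,\qquad0\le i\le n-K.\tag{6.1}$$
On the event that all steps succeed, the law of the marked state at time $n-K$ is within $O(1/K)$ of an $(\varepsilon,K)$-fresh measure.

Now fix $K$ so that all the errors total less than $\theta_1/2$. Discard them and average over $n$. We obtain a measure of mass at least $\theta_1/2$, dominated by the law of the trajectory seen from time $n-K$. Under it (6.1) holds. Its marginal $\nu_T$ at that time satisfies, with $K'$ and $C_K$ independent of $T$,
$$S_x^+\le(\rho+\varepsilon)x+K'\ \text{ for all }x,\qquad\nu_T(\xi^-\in\cdot)\le C_K\mu_\rho.\tag{6.2}$$

*Step 3: a free law.* Take a subsequential limit of these measures. It is dominated by a stationary law as in Lemma 4.1, and it retains (6.1) and (6.2). Its marginal $\nu$ is therefore carried by steady configurations with $v\le c-2\delta$ and $d^+\le\rho+\varepsilon$.

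Their left halves have density $\rho$. Follow the line of speed $c$ from $(X_t,t)$ back to time $0$, where it ends on the left half-line. Lemma 3.1 gives $f(\rho)-\rho v-j\ge0$. At $s=\rho+3\varepsilon$ we get
$$f(s)-sv-j\ge6\varepsilon\delta-9\varepsilon^2>0.$$
So $\nu$, once normalized, is a free law with parameter $\varepsilon$.

By Lemma 4.5, $\gamma_{K'}>0$ almost everywhere. The Markov property gives $\mathbb P(\Omega^*)\ge\int\gamma_{K'}(\xi^-)\,d\nu_T$. By (6.2) this integral is bounded away from zero, a contradiction. ∎

*Proof of Theorem 2.1.* Start from $\mu_\rho$ with the marker at $-1$. Use steps of lengths $T_k=k^2$, $k\ge k_0$, beginning at times $t_k$. The initial state is $(\varepsilon/2,\varepsilon^2T_{k_0})$-light with probability tending to one as $k_0\to\infty$, and we condition on this.

Let $\tilde{\mathbb P}$ be the law of the modified process, and $\mathcal H_k$ the observations up to time $t_k$. We read $\Omega^*$ and $\liminf Y_t/t$ along the times $t_k$. For the original process this changes nothing, since $t_{k+1}/t_k\to1$.

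Let $y_k$ be the marker at time $t_k$, minus $ct_k$. Let $B_k$ be the event that step $k$ and all earlier steps succeed, and that $y_{k+1}<y_k-4\delta T_k$. By (5.2), $B_k$ forces $Y$ to go below $y_k-3\delta T_k$ during the step.

Consider the event that all steps succeed and $\liminf Y_t/t<-4\delta$. On it $y_k<Y_{t_k}$ and $y_k-y_{k+1}\le CT_k$. So the events $B_k$ occur with positive upper density. By the strong law for bounded martingale differences, $\limsup_k\tilde{\mathbb P}(B_k\mid\mathcal H_k)>0$ a.s. on this event.

Apply Lemma 6.1 at the corresponding times $t_k$, and compare the two processes from $t_k$ onward. We get
$$\limsup_k\tilde{\mathbb P}(\Omega^*\mid\mathcal H_k)>0.$$
By Lévy's zero-one law, $\Omega^*$ holds $\tilde{\mathbb P}$-a.s. on this event.

Returning to the original process, we have as $k_0\to\infty$
$$\mathbb P^{\mu_\rho}\big(\{\liminf Y_t/t<-4\delta\}\setminus\Omega^*\big)\le o(1)+\mathbb P^{\mu_\rho}\big(\{\text{some alarm}\}\setminus\Omega^*\big).$$
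An alarm is a visit to $\mathcal G$ after time $k_0$. Outside $\Omega^*$ we have $\mathbb P^{\xi_t}(\Omega^*)\to0$ a.s., so by Lemma 4.4 such visits eventually cease. The right side therefore tends to zero.

Letting $\delta\downarrow0$, we see that $D_t/t\to v^*$ a.s. on $\{\liminf D_t/t<c\}$. Set $v_-=v^*$ if this event has positive probability, and $v_-=c$ otherwise. The definition of a jam is invariant under the mirror symmetry, so the mirror argument gives $v_+$ on $\{\limsup D_t/t>c\}$. Outside these two events, $D_t/t\to c$. ∎

*Proof of Corollary 2.1.* a. Let $W=\{r\in(0,1):|c(r)|\le\bar q\}$. The midpoint $r$ of a jam interval satisfies $c(r)=v$, so it lies in $W$. Hence $\mathcal J\cup W$ is an interval, and every point of $\mathcal E\setminus W$ is one of its endpoints. For $\rho\notin W$, all limit points of $D_t/t$ lie strictly on one fixed side of $c(\rho)$.

b. By hypothesis, w.h.p. $u_\rho(X_T,T)\ge\varepsilon_0T$ for some $\varepsilon_0>0$. With $A=\Lambda+4$ and small $\alpha$, use the barrier
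$$\min\{\pi_\rho,\ \pi_{\rho-\alpha}+A\alpha T,\ \pi_{\rho+\alpha}+A\alpha T\}.$$
It equals $\pi_\rho$ for $|x|\le(A-1)T$. By Lemma 3.2 there are w.h.p. $\theta T$ peaks, so Lemma 4.2 gives a jam $\zeta$ with $\rho\in I(\zeta)$.

Decrease $\alpha$ so that $\rho\pm\alpha\in I(\zeta)$. The peaks are then visits to a fixed set $\mathcal G(\rho-\alpha,\rho+\alpha,K)$, and such visits a.s. occur at arbitrarily large times. Lemma 4.4 and Lévy's law give $\mathbb P^{\mu_\rho}(\Omega_\zeta)=1$.

For the last assertion, note that b covers $W$ when $\bar p<w/4$ and $\bar q$ is small. ∎

## 7 Proofs of Theorem 2.2 and Theorem 2.3

Assume (2.1), and let $m=\sum_zzq(z)$. We use an entropy production identity of the kind studied in [LS]. Put $\Delta(\xi)=\xi(-1)-\xi(1)$.

**Lemma 7.1.** *Almost surely under $\mathbb P^{\mu_\rho}$, every limit point $(v,\bar\Delta)$ of $t^{-1}\big(D_t,\int_0^t\Delta(\xi_s)ds\big)$ satisfies*
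$$q(1)\bar\Delta^2\le4(1-m)\bar\Delta,\qquad|v-q(1)\bar\Delta|\le|m|+\sum_{|z|\ge2}|z|q(z),\tag{7.1}$$
$$(f(\rho)-\rho v)^2\le C(1-m)\bar\Delta.\tag{7.2}$$
*The constant $C$ depends only on $p$, the rates $q(z)$ with $|z|\ge2$, and an upper bound for $|m|$.*

*Proof.* A change of variables shows that $\int Lg\,d\mu_\rho=\int Vg\,d\mu_\rho$ for local $g$, where
$$V=\sum_x[q(x)-q(-x)-p(x)+p(-x)]\xi(x)=(1-m)\Delta.$$
This has two consequences. First, for bounded $g$,
$$\mathbb E^{\mu_\rho}\big[e^{-\int_0^tV(\xi_s)ds}g(\xi_t)\big]=\int g\,d\mu_\rho.\tag{7.3}$$
Second, taking $g=F^2$ gives $\langle F,(L-V/2)F\rangle=-\mathcal D^{ex}(F)-\mathcal D^{sh}(F)$, where
$$\mathcal D^{ex}(F)=\tfrac14\sum_{x,y\ne0}p(y-x)\int[F(\xi^{x,y})-F(\xi)]^2d\mu_\rho,$$
$$\mathcal D^{sh}(F)=\tfrac12\sum_zq(z)\int(1-\xi(z))[F(\theta_z\xi)-F(\xi)]^2d\mu_\rho.$$
Differentiating the $L^2(\mu_\rho)$ norm of the Feynman–Kac semigroup, we obtain for local $g$
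$$\frac1t\log\mathbb E^{\mu_\rho}e^{\int_0^t(g-V/2)(\xi_s)ds}\le\sup_{\|F\|_2=1}\Big\{\int gF^2d\mu_\rho-\mathcal D^{ex}(F)-\mathcal D^{sh}(F)\Big\}.\tag{7.4}$$

We turn these bounds into almost sure inequalities by Borel–Cantelli, at integer times and for rational parameters $\lambda$. Write $\bar V=(1-m)\bar\Delta$, and pass to a subsequence on which $N_t/t\to j$.

*Step 1: the drift.* For $\|F\|_2=1$,
$$\Big|\int\Delta F^2d\mu_\rho\Big|=\Big|\int(1-\xi(1))(F^2-F^2\circ\theta_1)\,d\mu_\rho\Big|\le\sqrt{8\mathcal D^{sh}(F)/q(1)}.$$
So (7.4) with $g=\lambda\Delta$ gives $\lambda\bar\Delta\le\bar V/2+2\lambda^2/q(1)$. Optimizing in $\lambda$ proves the first part of (7.1). The second part follows from the martingale strong law, since the compensator of $D_t$ has density
$$q(1)\Delta+m(1-\xi(-1))+\sum_{|z|\ge2}zq(z)(\xi(-1)-\xi(z)).$$
In particular $\limsup|D_t|/t\le A_0$, with $A_0$ independent of $q(1)$.

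*Step 2: the current is small.* The compensator of $N_t$ has a density $J$ that is a linear combination of functions $\xi(x)(1-\xi(y))$ with $x\ne y$. It does not involve $q(\pm1)$. By (2.1), its coefficients sum to
$$\sum_{z\ge2}(z-1)[p(z)-p(-z)-q(z)+q(-z)]=0.$$
Any two of these functions differ by a finite permutation of sites. By Section 4.3, the $p$-bonds connect $\mathbb Z\setminus\{0\}$, so such a permutation is a product of exchanges along these bonds. Therefore $|\int JF^2d\mu_\rho|\le C\sqrt{\mathcal D^{ex}(F)}$. Using (7.4) with $g=\lambda J$, we get $j^2\le C\bar V$.

*Step 3: conservation of particles.* Choose an integer $A$ larger than $2A_0$ plus the propagation speed of the red clocks. For large $t$, the tagged particle has not influenced the site $X_t+At$ by time $t$. Coupling with a stationary usual AEP, and using (3.2) along dyadic $T$, we get a.s.
$$S_{At}^+(\xi_t)-\rho At=N_t+\rho D_t-tf(\rho)+o(t).$$
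Apply (7.3) to $g=\exp\{\lambda(S_{At}^+-\rho At)\}$. By Hoeffding's lemma its integral is at most $e^{\lambda^2At/8}$. This gives $(j+\rho v-f(\rho))^2\le A\bar V/2$. Together with Step 2, this proves (7.2). ∎

*Proof of Theorem 2.2.* By (7.1), $(1-m)\bar\Delta\le4(1-m)^2/q(1)$. So by (7.2), at every density $r\in(0,1)$, a.s. all limit points of $D_t/t$ satisfy
$$|v-(1-r)|\le\frac C{r\sqrt{q(1)}}.\tag{7.5}$$
Take $q(1)$ so large that the right side is at most $\varepsilon/4$ for $r\ge\varepsilon/2$.

Let $(a,b)$ be the interval of a jam. By Lemma 4.4, for $r\in(a,b)$ the speed $1-a-b$ has positive probability under $\mathbb P^{\mu_r}$. Hence $|a+b-r|\le\varepsilon/4$ for all such $r\ge\varepsilon/2$.

Suppose $b>3\varepsilon/4$. Letting $r\uparrow b$ gives $a\le\varepsilon/4$. Then $r=\varepsilon/2$ is allowed and gives $b\le3\varepsilon/4$, a contradiction. Thus $\mathcal E$ does not meet $[\varepsilon,1)$.

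For $\rho\ge\varepsilon$, Theorem 2.1 therefore applies. By (7.5) the limit exceeds $c(\rho)=1-2\rho$, so it equals the constant $v_+$. ∎

*Proof of Theorem 2.3.* Here (2.1) holds and $-\alpha\le m<0$. We may assume $\alpha\le f(\rho)/2$. By Lemma 7.1, every limit point satisfies
$$v+\alpha\ge q(1)\bar\Delta\ge C^{-1}q(1)(f(\rho)-\rho v)^2,$$
with $C=C(p)$. If $v<\alpha$, this gives $2\alpha\ge q(1)f(\rho)^2/4C$, which is false for small $c_0$. ∎

## A Appendix: Proof of Lemma 3.3

We first prove an exponential bound for one second class particle in equilibrium. For the totally asymmetric nearest-neighbor process such a bound is in [SS]. Our proof applies the exponential weights of Davies [Da] to the orthogonal expansion used in [LQSY].

**Lemma A.1.** *Let $Q_t$ be a second class particle started at $0$ in the usual AEP with initial law $\mu_r$. For every $\beta>0$ there is $C$, independent of $r\in(0,1)$, such that*
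$$\mathbb P(|Q_t-c(r)t|\ge\beta t)\le Ce^{-t/C}.$$

*Proof.* Let $L_0$ be the generator of the usual AEP. Put $\chi=r(1-r)$, $\varphi_x=(\eta(x)-r)/\sqrt\chi$, and $\varphi_A=\prod_{x\in A}\varphi_x$ for finite $A$. These functions form an orthonormal basis of $L^2(\mu_r)$. Expand
$$e^{tL_0}\varphi_0=\sum_{A\ne\emptyset}F_t(A)\varphi_A.$$
By the basic coupling and translation invariance, $F_t(\{x\})=\mathbb P(Q_t=-x)$.

For $0<\theta\le1$, let $g(A)=e^{\theta\max A}F_t(A)$, and identify $g$ with $\sum_Ag(A)\varphi_A$. The dependence of $e^{tL_0}\varphi_0$ on distant sites decays faster than exponentially, so we may differentiate:
$$\frac12\frac d{dt}\|g\|^2=\langle g,L_0g\rangle+\sum_{A,B}g(A)g(B)\langle\varphi_B,L_0\varphi_A\rangle\big(e^{\theta(\max B-\max A)}-1\big).\tag{A.1}$$

Let $A^d$ be $A$ with its largest element moved by $d$, and put $\mathcal D=\sum_A[g(A^1)-g(A)]^2$. By A3, a nearest-neighbor exchange is a product of boundedly many exchanges along $p$-bonds. Therefore $\langle g,L_0g\rangle\le-\mathcal D/C$.

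Call $A$ *crowded* if its two largest elements are within distance $R$. For a square-summable sequence on a half-line, $\sup|g|^2\le2\|g\|\|\nabla g\|$. Apply this with all elements of $A$ but the largest held fixed. We get
$$\|g\|_{cr}^2:=\sum_{A\text{ crowded}}g(A)^2\le2R\|g\|\mathcal D^{1/2}.$$

Put $\hat p(d)=rp(d)+(1-r)p(-d)$, which has mean $-c(r)$. Directly from the generator, the part of $L_0\varphi_A$ that involves sites beyond $\max A$ is
$$\sum_{y\in A,\ z>\max A}\varphi_{A\setminus\{y\}}\,\varphi_z\Big[\hat p(z-y)+\sqrt\chi\,\big(p(z-y)-p(y-z)\big)\varphi_y\Big].$$
The entries with $\max B<\max A$ come from the same formula for the adjoint, which has rates $p(-\cdot)$. So the entries that contribute to (A.1) are bounded, and there are boundedly many in each row and column. If neither set is crowded, then $B=A^d$ and the entry is $\hat p(d)$.

Expand the exponential and replace $g(A^d)$ by $g(A)$. The sum in (A.1) is then at most
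$$-c(r)\theta\|g\|^2+C\theta^2\|g\|^2+C\theta\|g\|\big(\mathcal D^{1/2}+\|g\|_{cr}\big).$$
By Young's inequality, the right side of (A.1) is at most $(-c(r)\theta+C\theta^{4/3})\|g\|^2$. Consequently
$$\mathbb P(Q_t=y)\le\exp\{\theta(y-c(r)t)+C\theta^{4/3}t\}.$$
Take $\theta$ small and sum over $y\le(c(r)-\beta)t$. The other tail follows by reflection. ∎

*Proof of Lemma 3.3.* Divide $[0,T]$ into a fixed number of periods of length $S$, with $(\Lambda+2)S\le\alpha T/16$. Put $\beta=\alpha/16$. We show that w.h.p., under the hypotheses of the lemma, each period has the following property:

($*$) Every discrepancy at the end of the period that is within $3\alpha T/4$ of the axis lies within $2\beta S$, in the moving frame, of a discrepancy at the beginning of the period.

This gives agreement within $5\alpha T/8$ of the axis at the ends of all periods. Then (P) covers the intermediate times.

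Shift a period to $[0,S]$ and let $I=[-7\alpha T/8,7\alpha T/8]$. Let $\bar\eta$ be a usual AEP with the same clocks and an independent initial configuration of law $\mu_r$. Let $\gamma>0$ be small.

*Step 1: both processes come close to $\bar\eta$.* Let $\varpi$ be the empirical law of the translates of $(\eta_t,\bar\eta_t)$ over $I\times[0,\gamma S]$. Let $\tilde L_0$ be the generator of the basic coupling. Dynkin's formula and Chebyshev's inequality show that w.h.p. $\varpi(\tilde L_0g)$ is as small as we wish, for any fixed finite list of local functions $g$.

By the oscillation hypothesis, the mean density of $\eta$ under $\varpi$ is $r+O(\varepsilon)$. By the same martingale estimate, its mean instantaneous current is $f(r)+O(\varepsilon)$. The same holds for $\bar\eta$ by (3.2), which is trivial when $r\in\{0,1\}$.

By Liggett [Li], a translation invariant stationary law of the basic coupling is carried by ordered pairs, and its marginals are mixtures of Bernoulli measures. If both marginals have mean density $r$ and mean current $f(r)$, strict concavity of $f$ makes both equal to $\mu_r$. The law is then carried by the diagonal.

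By compactness, for small $\varepsilon$ there is w.h.p. a time before $\gamma S$ at which $\eta$ and $\bar\eta$ differ at no more than $\gamma S$ sites of $I$. This number increases only through the ends of $I$. So at time $\gamma S$ it is at most $C\gamma S$, with $C$ independent of $\gamma$. The same applies to $\eta'$.

*Step 2: all nearby configurations are good.* Flip each site of $\bar\eta_{\gamma S}$ independently with probability $\gamma$. The result $\omega$ has law $\mu_{r'}$, with $r'\in(0,1)$ and $|r'-r|\le\gamma$.

Call a pattern on $I$, extended by $\omega$ outside $I$, *bad* if under the usual dynamics a second class particle started at some site of $I$ at time $\gamma S$ deviates from speed $c(r')$ by more than $\beta S$ at time $S$. By Lemma A.1, $\omega|_I$ is bad with probability at most $C_1Te^{-S/C_1}$, with $C_1$ independent of small $\gamma$.

Condition on $\bar\eta$, the clocks, and $\omega$ outside $I$. Any given pattern within Hamming distance $2C\gamma S$ of $\bar\eta_{\gamma S}|_I$ equals $\omega|_I$ with probability at least $\gamma^{2C\gamma S}(1-\gamma)^{|I|}$. For small $\gamma$ this exceeds $e^{-S/2C_1}$. Hence w.h.p. no such pattern is bad.

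*Step 3: interpolation.* Pass from $\eta_{\gamma S}|_I$ to $\eta'_{\gamma S}|_I$ by changing one discrepant site at a time. By Steps 1 and 2, no intermediate pattern is bad. By (P), the sites outside $I$ do not influence the region considered in ($*$).

So each discrepancy in that region at time $S$ is the final position of one of the second class particles in this interpolation. In the moving frame it lies within $\beta S+O(\gamma S)$ of a discrepancy at time $\gamma S$. By (P), the latter lies within $O(\gamma S)$ of a discrepancy at time $0$. Choosing $\gamma$ small, and then $\varepsilon$ small, proves ($*$). ∎

## References

[ABHS] W. S. Arcanjo, R. Baldasso, M. R. Hilário, R. S. dos Santos. Law of large numbers for ballistic random walks in dynamic random environments under lateral decoupling. arXiv:2205.00282.

[Ba] C. Bahadoran. Blockage hydrodynamics of one-dimensional driven conservative systems. *Ann. Probab.* 32 (2004).

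[BGRS1] C. Bahadoran, H. Guiol, K. Ravishankar, E. Saada. Euler hydrodynamics of one-dimensional attractive particle systems. *Ann. Probab.* 34 (2006).

[BGRS2] C. Bahadoran, H. Guiol, K. Ravishankar, E. Saada. Strong hydrodynamic limit for attractive particle systems on $\mathbb Z$. *Electron. J. Probab.* 15 (2010).

[BGRS3] C. Bahadoran, H. Guiol, K. Ravishankar, E. Saada. Euler hydrodynamics for attractive particle systems in random environment. *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014).

[CP] G. Conchon-Kerjan, T. Palaniappan. Law of large numbers for a random walk on dynamic environments with drift. arXiv:2605.26869.

[Da] E. B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. *Amer. J. Math.* 109 (1987).

[DE] B. Derrida, M. R. Evans. Bethe ansatz solution for a defect particle in the asymmetric exclusion process. *J. Phys. A* 32 (1999).

[HKT] M. R. Hilário, D. Kious, A. Teixeira. Random walk on the simple symmetric exclusion process. *Comm. Math. Phys.* 379 (2020).

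[Li] T. M. Liggett. Coupling the simple exclusion process. *Ann. Probab.* 4 (1976).

[Lo] M. Loulakis. Einstein relation for a tagged particle in simple exclusion processes. *Comm. Math. Phys.* 229 (2002).

[LOV] C. Landim, S. Olla, S. B. Volchan. Driven tracer particle in one dimensional symmetric simple exclusion. *Comm. Math. Phys.* 192 (1998).

[LQSY] C. Landim, J. Quastel, M. Salmhofer, H.-T. Yau. Superdiffusivity of asymmetric exclusion process in dimensions one and two. *Comm. Math. Phys.* 244 (2004).

[LS] J. L. Lebowitz, H. Spohn. A Gallavotti–Cohen-type symmetry in the large deviation functional for stochastic dynamics. *J. Stat. Phys.* 95 (1999).

[Re] F. Rezakhanlou. Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$. *Comm. Math. Phys.* 140 (1991).

[Sa] E. Saada. A limit theorem for the position of a tagged particle in a simple exclusion process. *Ann. Probab.* 15 (1987).

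[SS] T. Seppäläinen, S. Sethuraman. Transience of second-class particles and diffusive bounds for additive functionals in one-dimensional asymmetric exclusion processes. *Ann. Probab.* 31 (2003).

[SZ] A.-S. Sznitman, M. Zerner. A law of large numbers for random walks in random environment. *Ann. Probab.* 27 (1999).

[Wa] Z. Wang. A driven tagged particle in asymmetric exclusion processes. *Electron. J. Probab.* 27 (2022), no. 40; arXiv:1709.06584.

[Ze] M. Zerner. A non-ballistic law of large numbers for random walks in i.i.d. random environment. *Electron. Comm. Probab.* 7 (2002).
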